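\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Completely Integrable Systems\\ Associated with Families of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the weak pair interactions which keep a system of $n\ge3$ identical
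particles completely integrable. The one-particle Hamiltonian is arbitrary, and so is
the dependence of the interaction on the momenta. Up to trivial terms, such an
interaction is a constant multiple of a Weierstrass function of the time delay between
two particles of equal energy. The elliptic curve may vary with the energy, and every
family of curves occurs: we construct, by means of a Lax matrix, a generalization of the
elliptic Calogero--Moser system whose modulus is an arbitrary holomorphic function of the
momentum. As an application we characterize the algebraic Hamiltonians which admit a
rational integrable interaction. Among the Hamiltonians $\xi^2+V(x)$ with a non-constant
polynomial $V$, these are exactly the ones with $V$ of degree at most four or an even sextic.
\end{abstract}

\noindent\emph{Key words:} completely integrable systems; Calogero--Moser systems;
Inozemtsev model; elliptic fibrations; Lax matrices

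\noindent\emph{Mathematics Subject Classification:} 70H06; 37J35; 14H70

\section{Introduction}

Let $h$ be a holomorphic Hamiltonian with one degree of freedom. Where $dh\ne0$ there are
canonical coordinates $(t,E)$ with $E=h$, and $t$ is the time along the orbits. Fix such a
chart $\mathcal Z=T\times B$, where $T$ and $B$ are discs and $T$ is centred at $0$.
Without interaction, $n$ particles $z_i=(t_i,E_i)\in\mathcal Z$ have the integrals
\[
 I_k=E_1^k+\dots+E_n^k\qquad(1\le k\le n).
\]
A \emph{pair interaction} is an $n$-tuple $w=(w_1,\dots,w_n)$ of symmetric meromorphic
functions on $\mathcal Z\times\mathcal Z$ whose polar sets do not contain $\{E_1=E_2\}$.
A point $z^0\in\mathcal Z^n$ is \emph{resonant} if $E^0_1=\dots=E^0_n$ and each $w_k$ is
holomorphic at each $(z^0_i,z^0_j)$ with $i<j$. We call $w$ \emph{integrable} at such a
point if, for some $m\ge1$, there are power series in $\eps$, with coefficients holomorphic
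at $z^0$, such that
\begin{equation}\label{eq:def}
 H_k=I_k+\eps^m\sum_{1\le i<j\le n}w_k(z_i,z_j)+O(\eps^{m+1}),\qquad
 \{H_k,H_l\}=0\qquad(1\le k,l\le n).
\end{equation}
Nothing is assumed about the terms of higher order. The resonance is essential. Where the
energies are distinct, the $I_k$ are part of a system of canonical coordinates, and every
commuting deformation is trivial.

In this paper we determine all integrable pair interactions for $n\ge3$. The answer is
expressed through the \emph{residue}
\begin{equation}\label{eq:u}
 u=\tfrac12(w_2-2Ew_1)\big|_{E_1=E_2=E}.
\end{equation}
Apart from the linear equations which say that \eqref{eq:def} holds to first order, the
necessary and sufficient condition is
\begin{equation}\label{eq:wp}
 u=C\,\wp\bigl(t_1-t_2;g_2(E),g_3(E)\bigr)+c(E).
\end{equation}
Here $C$ is a constant, while $g_2$, $g_3$ and $c$ are \emph{arbitrary} meromorphic functions
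of the energy (Theorem~\ref{thm:main}).

Integrable interactions have so far been found for special $h$. For $h=\xi$ and
$h=\xi^2+V(x)$ they are the Calogero--Moser systems (cf.\ \cite{Cal,Mos,OP}) and the
Inozemtsev model \cite{Ino} with its limits. Their integrals are collected by Oshima
\cite{Osh}, who also conjectures a classification of the Schr\"odinger operators whose
integrals have $B_n$-invariant principal symbols. Other kinetic energies appear in the
relativistic systems (cf.\ \cite{RS,vD}), in the crystallographic systems \cite{EFMV} and in
the double elliptic systems (cf.\ \cite{BMMM}, and \cite{Kor,Zot} for recent progress).
The uniqueness theorems known to us, such as \cite{OS,Bra,BB}, prescribe how the Hamiltonian
and the interaction depend on the momenta. We make no such assumption.

The known models depend on finitely many parameters, so they cannot account for all the
functions \eqref{eq:wp}. We therefore construct new systems (Theorem~\ref{thm:lax}).
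Their Lax matrix is quasi-periodic in a nonlinear sense: the period $\tau(a)$ depends on the
eigenvalue $a$, and $\tau$ is an arbitrary holomorphic function. For constant $\tau$ it is
Krichever's matrix \cite{Kri}. The idea that an elliptic fibration should produce a many-body
system on a deformation of its Hilbert scheme is not ours (cf.\ \cite{FGNR,GNR}). It has been
developed for rational surfaces (cf.\ \cite{Rai,ACL}), and for K3 surfaces it goes back to
\cite{Muk}. A coupling $\tau$ which depends on the eigenvalue also occurs in the extended
Seiberg--Witten theory of \cite{MN}. Our symplectic form is modelled on those of
\cite{Muk,KP}, and our obstruction lies in the deformation complex of an integrable system
(cf.\ \cite{GvS}). We have found neither the Lax matrix nor the classification in the literature.

When $h$ is a rational function on a symplectic surface, the classification gives a geometric
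criterion. A non-trivial rational integrable interaction exists if and only if the generic level
curve of $h$ maps to a one-dimensional algebraic group in such a way that $dt$ is the pull-back
of an invariant form (Theorem~\ref{thm:alg}). In particular, the polynomial external fields
listed in \cite{Osh} remain the only ones when the interaction is allowed to be any rational
function of the positions and momenta (Corollary~\ref{cor:poly}).

Our results are local and concern small coupling. We classify the leading term in
\eqref{eq:def}, and we do not claim that the higher terms are unique. The construction is
classical, although the necessary condition also holds for quantum systems
(Remark~\ref{rem:quantum}). The conjecture of \cite{Osh}, which includes non-identical
particles, is not treated here.

Section~\ref{sec:prelim} attaches a logarithmic $1$-form to a commuting deformation.
The new systems are constructed in Section~\ref{sec:lax}, and the classification is proved in
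Section~\ref{sec:class}. Section~\ref{sec:alg} deals with algebraic Hamiltonians.

\section{Notation and preliminary results}\label{sec:prelim}

We put
\[
 \{f,g\}=\sum_{i=1}^n\Bigl(\frac{\partial f}{\partial E_i}\frac{\partial g}{\partial t_i}
 -\frac{\partial f}{\partial t_i}\frac{\partial g}{\partial E_i}\Bigr),\qquad
 X_k=\{I_k,\cdot\,\}=\sum_{i=1}^nkE_i^{k-1}\frac{\partial}{\partial t_i}.
\]
The same letters are used for $n=2$. Except in Section~\ref{sec:lax}, the differential $d$ of a
function or form on the many-particle space acts on the $t_i$ only, the energies being
parameters. We write $f[a,b]=(f(a)-f(b))/(a-b)$. The function $\wp(t;g_2,g_3)$ is the solution of
$\wp'^2=4\wp^3-g_2\wp-g_3$ with a pole at $0$. It includes the degenerate cases
$\lambda^2(\sinh^{-2}\lambda t+\frac13)$ and $t^{-2}$.

A \emph{commuting family} at a point of $\mathcal Z^n$ is an $n$-tuple of Poisson commuting
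series $H_k=I_k+\eps^mW_k+O(\eps^{m+1})$ with coefficients holomorphic there. Its
\emph{leading form} is the meromorphic form $\eta=\sum\eta_i\,dt_i$ defined by
\begin{equation}\label{eq:eta}
 W_k=\eta(X_k)=\sum_{i=1}^nkE_i^{k-1}\eta_i\qquad(1\le k\le n).
\end{equation}

\begin{lemma}\label{lem:eta}
{\rm i)} The form $\eta$ is closed. Its only poles are simple poles along the hyperplanes
$E_i=E_j$, with polar parts $u_{ij}\,d(t_i-t_j)/(E_i-E_j)$. We call the function $u_{ij}$ on
this hyperplane the \emph{residue}.

{\rm ii)} Let $J$ be a holomorphic function of the energies, invariant under the permutations
which fix the energies of the base point. Write $J=\Psi(I_1,\dots,I_n)$. Then
\[
 \Psi(H_1,\dots,H_n)=J+\eps^m\sum_i\frac{\partial J}{\partial E_i}\eta_i+O(\eps^{m+1}).
\]
In particular $\eta$ is unchanged if $(t,E)$ is replaced by $(x,p)$, where $p=p(E)$, $x=\nu t$
and $\nu=dE/dp$, and the power sums of the $p_i$ are used. The residues for $(t,E)$ are $\nu^2$
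times those for $(x,p)$.

{\rm iii)} If $\tilde\eta$ is closed and has at most the same polar hyperplanes, with simple poles
and the same residues as $\eta$, then $\tilde\eta$ is the leading form of a commuting family.

{\rm iv)} If $G_1,\dots,G_n$ are functions as in {\rm ii)}, there is a commuting family with the
leading terms $W_k+G_k$.

The families in {\rm iii)} and {\rm iv)} converge if the given one does.
\end{lemma}

\begin{proof}
The coefficient of $\eps^m$ in $\{H_k,H_l\}$ is $X_kW_l-X_lW_k=d\eta(X_k,X_l)$, so $\eta$ is closed.
By Lagrange interpolation $\eta_i\prod_{j\ne i}(E_i-E_j)$ is holomorphic. Since $W_1=\sum\eta_i$
is holomorphic, the polar parts of $\eta_i$ and $\eta_j$ along $E_i=E_j$ are opposite. This proves i).
Claim ii) is the chain rule. In iii) the difference $\eta-\tilde\eta$ is holomorphic and closed, hence
equal to $df$ with $f$ holomorphic. The Hamiltonian flow of $f$ for the time $\eps^m$ changes $W_k$
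into $W_k-X_kf$. In iv) write $G_k=\Psi_k(I)$ and take $H_k+\eps^m\Psi_k(H)$.
\end{proof}

We shall use the following closed forms, together with the leading terms which they give to
$\sum_iF(E_i)$:
\begin{equation}\label{eq:pairform}
 \eta=\sum_{i<j}U(t_i-t_j;E_i,E_j)\frac{d(t_i-t_j)}{E_i-E_j},\qquad
 \sum_iF'(E_i)\eta_i=\sum_{i<j}F'[E_i,E_j]\,U(t_i-t_j;E_i,E_j).
\end{equation}

\begin{lemma}\label{lem:pair}
If a pair interaction $w$ is integrable at a resonant point, then
\begin{equation}\label{eq:first}
 X_kw_l=X_lw_k\quad\text{on }\mathcal Z\times\mathcal Z\qquad(1\le k,l\le n).
\end{equation}
Suppose that \eqref{eq:first} holds, and define $\vartheta=\vartheta_1dt_1+\vartheta_2dt_2$ on
$\mathcal Z\times\mathcal Z$ by $\vartheta(X_1)=w_1$ and $\vartheta(X_2)=w_2$. Then $\vartheta$ is closed,
and its residue is the function \eqref{eq:u}. This is a meromorphic function $u(t_1-t_2;E)$, even in
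its first variable. Moreover
\begin{equation}\label{eq:Gk}
 \sum_{i<j}w_k(z_i,z_j)=\sum_{i<j}\vartheta(z_i,z_j)(X_k)+G_k,
\end{equation}
where $G_k$ is a symmetric function of the energies, holomorphic at every resonant point.
\end{lemma}

\begin{proof}
Put $R=X_kw_l-X_lw_k$. Then $\sum_{i<j}R(z_i,z_j)=0$ identically. Differentiating with respect to $z_1$
and $z_2$ gives $R=r(z_1)+r(z_2)$. Then $\sum r(z_i)=0$, so $R=0$.

The case $(k,l)=(1,2)$ of \eqref{eq:first} says that $\vartheta$ is closed. Its residue is $u$ because
$w_2-2E_2w_1=2(E_1-E_2)\vartheta_1$. Hence $u\,d(t_1-t_2)$ is closed, and $u$ depends only on $t_1-t_2$
and $E$. It is even because $w$ is symmetric. For two particles $I_k$ is a polynomial in $I_1$ and $I_2$,
so $\vartheta(X_k)$ is a combination of $w_1$ and $w_2$ with polynomial coefficients. By \eqref{eq:first}
the difference $w_k-\vartheta(X_k)$ is killed by $X_1$ and $X_2$, so it depends on the energies only.
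Summing over the pairs gives \eqref{eq:Gk}.
\end{proof}

\section{Systems with a variable modulus}\label{sec:lax}

In this section $(x_i,p_i)$ are coordinates on $\C^{2n}$ and $d$ is the usual differential in these
variables. We put $P=\diag(p_i)$, $Z=\diag(e^{x_i})$ and $\ee={}^t(1,\dots,1)$. Recall the Lax matrices
\begin{align*}
 &\text{(Rat)}  && L_{ij}=p_i\delta_{ij}+\eps(1-\delta_{ij})(x_i-x_j)^{-1},\\
 &\text{(Trig)} && L_{ij}=p_i\delta_{ij}+\eps(1-\delta_{ij})\bigl(2\sinh\tfrac12(x_i-x_j)\bigr)^{-1}.
\end{align*}
In both cases the functions $\Tr L^k$ Poisson commute with respect to $\sum dp_i\wedge dx_i$
(cf.~\cite{Mos,OP}). We add a third case to this list.

For $\re\tau>0$ and $x\notin2\pi\ii\ZZ+\tau\ZZ$, let $\Phi(\theta,x;\tau)$ be the meromorphic function of $\theta$
which has only simple poles, at $2\pi\ii\ZZ+\tau\ZZ$, and satisfies
\[
 \Phi(\theta+2\pi\ii)=\Phi(\theta),\qquad\Phi(\theta+\tau)=e^x\Phi(\theta),\qquad\Res_{\theta=0}\Phi=1 .
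\]
Its expression by sigma functions gives the classical identity (cf.~\cite{Kri})
\begin{equation}\label{eq:PhiPhi}
 \Phi(\theta,x;\tau)\,\Phi(\theta,-x;\tau)=\wp(\theta)-\wp(x),
\end{equation}
where $\wp$ has the periods $2\pi\ii$ and $\tau$.

Let $\tau(a)$ be holomorphic near $a=0$, and suppose that $\tau_0=\tau(0)$ has real part $\ell>0$. Fix
$\rho>0$ such that $|\tau(a)-\tau_0|<\ell/12$ for $|a|\le\rho$. All functions of $\theta$ below are
$2\pi\ii$-periodic. We denote by $\langle\cdot\rangle$ and $\langle\cdot\rangle_+$ the mean values over the circles
$\re\theta=-\ell/2$ and $\re\theta=\ell/2$.

\begin{theorem}[Ellip-$\tau$]\label{thm:lax}
Suppose $x_i^0-x_j^0\notin2\pi\ii\ZZ+\tau_0\ZZ$ for $i\ne j$.

{\rm i)} There is an $n\times n$ matrix $L(\theta)$, meromorphic for $|\re\theta|<2\ell/3$, holomorphic in
$(x,p,\eps)$ near $(x^0,0,0)$ and zero for $(p,\eps)=0$, with the following properties. Its only pole is a
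simple pole at $\theta=0$, and for some vector $r$
\begin{gather}
 \Res_{\theta=0}L=r\,{}^t\ee-\eps I,\qquad\langle L_{ii}\rangle=p_i,\label{eq:L1}\\
 \frac1{2\pi\ii}\oint_{|a|=\rho}L\bigl(\theta+\tau(a)\bigr)\,Z\,\bigl(a-L(\theta)\bigr)^{-1}da=ZL(\theta)
 \qquad(\re\theta=-\ell/2).\label{eq:L2}
\end{gather}

{\rm ii)} There is a holomorphic family of symplectic forms $\Omega=\sum dp_i\wedge dx_i+O(\eps^2)$ for which
the functions
\[
 H_F=\bigl\langle\Tr F(L)\bigr\rangle\qquad(F\in\C[a])
\]
Poisson commute. Their flows preserve $\det(a-L(\theta))$.

{\rm iii)} We have
\begin{equation}\label{eq:HF}
 H_F=\sum_iF(p_i)+\eps^2\sum_{i<j}F'[p_i,p_j]\,U(x_i-x_j;p_i,p_j)+O(\eps^3),
\end{equation}
where $U(x;p,p')=\bigl\langle\Phi(\theta,x;\tau(p'))\,\Phi(\theta,-x;\tau(p))\bigr\rangle$.
\end{theorem}

\begin{remark}
i) Equation \eqref{eq:L2} implies that if $L(\theta)\psi=a\psi$, then $L(\theta+\tau(a))Z\psi=aZ\psi$. Thus the
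spectral curve lies on the surface obtained by the identification $(\theta,a)\sim(\theta+\tau(a),a)$. This is the
total space of the family of elliptic curves with periods $2\pi\ii$ and $\tau(a)$.

ii) For constant $\tau$ the equation reads $L(\theta+\tau)=ZL(\theta)Z^{-1}$, and $L$ is Krichever's matrix for
the elliptic Calogero--Moser system.
\end{remark}

We first work with formal power series in $(p,\eps)$, and \emph{degree} means the total degree in these
variables. The coefficients are holomorphic in $x$ on a small polydisc around $x^0$.

\subsection{The Lax matrix}

Let $\mathcal M$ be the space of matrix series whose coefficients are meromorphic for $|\re\theta|<\ell$, with at
most a simple pole at $\theta=0$ and no other pole. Let $\mathbb A$ be the annulus $-\ell<\re\theta<0$. Let
$\mathcal K$ be the ring of matrix series whose coefficients are formal Laurent series in $a$ over the
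holomorphic functions on $\mathbb A$. Its subring of elements without negative powers of $a$ is denoted by
$\mathcal K_+$.

For a series $Y(\theta,a)$ of the same kind over the annulus $\mathbb A+\tau_0$, define
$Y^\sharp=Y(\theta+\tau(a),a)\in\mathcal K$ by Taylor expansion at $\theta+\tau_0$. This is a ring isomorphism, with
inverse $Y^\flat=Y(\theta-\tau(a),a)$, and both maps preserve the absence of negative powers. Since derivatives
in $\theta$ have mean zero,
\begin{equation}\label{eq:sharp}
 \langle Y^\sharp\rangle=\langle Y\rangle_+.
\end{equation}

Let $L\in\mathcal M$ have no term of degree $0$, and put $\varphi=a-L$. Then
$\varphi^{-1}=\sum_{k\ge0}L^ka^{-k-1}\in\mathcal K$. Every $Y=\sum Y_ka^k\in\mathcal K_+$ can be divided by $\varphi$
on the right:
\begin{equation}\label{eq:div}
 Y=K\varphi+\sum_kY_kL^k,\qquad K\in\mathcal K_+,\qquad\sum_kY_kL^k=\Res_a(Y\varphi^{-1}).
\end{equation}
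The formal version of \eqref{eq:L2} is $\Res_a(\varphi^\sharp Z\varphi^{-1})=0$. By \eqref{eq:div} it is equivalent to
\begin{equation}\label{eq:M}
 \varphi^\sharp Z=M\varphi,\qquad M\in\mathcal K_+ .
\end{equation}
The term of degree $0$ in $M$ is $Z$, so $M$ is invertible in $\mathcal K_+$.

\begin{lemma}\label{lem:lin}
Let $f$ be holomorphic on $\mathbb A$. Consider the equation
\[
 y(\theta+\tau_0)-e^{x_i-x_j}y(\theta)=f(\theta)
\]
for a function $y$ on $|\re\theta|<\ell$ which is holomorphic except for at most a simple pole at $0$.

{\rm i)} If $i\ne j$, there is a unique solution with any prescribed residue.

{\rm ii)} If $i=j$, there is a unique solution with any prescribed mean $\langle y\rangle$. Its residue is
$\langle f\rangle$.
\end{lemma}

\begin{proof}
Put $\kappa=e^\theta/(e^\theta-1)$. This equals $-\sum_{k>0}e^{k\theta}$ for $\re\theta<0$ and $\sum_{k\le0}e^{k\theta}$ for
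$\re\theta>0$. Write $y=b\kappa+\sum y_ke^{k\theta}$ and $\mu=e^{x_i-x_j}$. The equation becomes
$(e^{k\tau_0}-\mu)y_k=f_k$, where the $f_k$ are the Fourier coefficients of
$f-b(\kappa(\theta+\tau_0)-\mu\kappa(\theta))$ on $\mathbb A$. Unless $i=j$ and $k=0$, the number $|e^{k\tau_0}-\mu|$ is
bounded below by a positive multiple of $\max(1,e^{k\ell})$, uniformly in $x$. Hence $\sum y_ke^{k\theta}$ converges for
$|\re\theta|<\ell$. For $i=j$ the equation with $k=0$ says $b=\langle f\rangle$, and $y_0=\langle y\rangle$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lax} {\rm i)} and {\rm iii)}]
Write $L^\sharp=\sum L^\sharp_ka^k$. The formal equation is
\[
 L(\theta+\tau_0)Z-ZL(\theta)=-\sum_{k\ge1}L_k^\sharp ZL^k .
\]
In each degree the right-hand side involves only terms of $L$ of lower degree. Lemma~\ref{lem:lin}~ii) determines the
next term of $L_{ii}$ and of its residue $r_i-\eps$. Lemma~\ref{lem:lin}~i) then determines the next term of $L_{ij}$,
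whose residue is $r_i$. So there is a unique formal solution $L\in\mathcal M$ of \eqref{eq:L1} and \eqref{eq:M}
without a term of degree $0$.

The same argument gives uniqueness modulo $\eps^2$. For $L\equiv P+\eps L_1$ the equation reads
$(L_1)_{ij}(\theta+\tau(p_j))=e^{x_i-x_j}(L_1)_{ij}(\theta)$. Therefore
\begin{equation}\label{eq:Lfirst}
 L_{ij}=p_i\delta_{ij}+\eps(1-\delta_{ij})\,\Phi\bigl(\theta,x_i-x_j;\tau(p_j)\bigr)+O(\eps^2).
\end{equation}
If $L=P+Y$, then
$\Tr F(L)=\sum F(p_i)+\sum F'(p_i)Y_{ii}+\frac12\sum_{i,j}F'[p_i,p_j]Y_{ij}Y_{ji}+O(Y^3)$.
Since $\langle Y_{ii}\rangle=0$, this gives iii).

It remains to prove convergence. Equation \eqref{eq:L2} itself loses width of the strip, so we split it into two
halves, each of which gains width. Let $\mathcal B$ be the Banach space of matrices $Y=\sum Y_ke^{k\theta}$ with
$\sum|Y_k|e^{2\ell|k|/3}<\infty$, and let $\Gamma_\pm$ be the circles $\re\theta=\pm5\ell/6$. Take as unknowns
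$r\in\C^n$, $Y\in\mathcal B$ and continuous matrix functions $\Lambda_\pm$ on $\Gamma_\pm$, with Fourier coefficients
$(\Lambda_\pm)_k$. Put $L=(r\,{}^t\ee-\eps I)\kappa+Y$ and consider the system
\begin{gather}
 \frac1{2\pi\ii}\oint_{|a|=\rho}L\bigl(\theta\mp\tau(a)\bigr)Z^{\mp1}\bigl(a-\Lambda_\pm(\theta)\bigr)^{-1}da
 =Z^{\mp1}\Lambda_\pm(\theta)\qquad(\theta\in\Gamma_\pm),\label{eq:B1}\\
 \begin{gathered}
 Y_k=(\Lambda_+)_k\quad(k>0),\qquad Y_k=(\Lambda_-)_k\quad(k<0),\\
 Y_0+r\,{}^t\ee-\eps I=(\Lambda_+)_0,\qquad(Y_0)_{ii}=p_i.
 \end{gathered}\label{eq:B2}
\end{gather}
The points $\theta\mp\tau(a)$ satisfy $\ell/12<|\re(\theta\mp\tau(a))|<\ell/4$, and $5\ell/6>2\ell/3$. Hence this is a
holomorphic equation between Banach spaces near the origin, with the parameters $(x,p,\eps)$.

At the origin \eqref{eq:B1} linearizes to $\Lambda_\pm=Z^{\pm1}L(\theta\mp\tau_0)Z^{\mp1}$. After this substitution the
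linearization of \eqref{eq:B2} sends $(r,Y)$ to the diagonal of $Y_0$ together with
\begin{gather*}
 Y_k-e^{-k\tau_0}Z(Y_k-r\,{}^t\ee)Z^{-1}\quad(k>0),\qquad
 Y_k-e^{k\tau_0}Z^{-1}(Y_k+r\,{}^t\ee)Z\quad(k<0),\\
 Y_0+r\,{}^t\ee-ZY_0Z^{-1}.
\end{gather*}
The diagonal of the last matrix is $r$. Each entry of $Y$ outside the diagonal of $Y_0$ is multiplied by a number
$1-e^{-|k|\tau_0\pm(x_i-x_j)}$, and these numbers are bounded and bounded away from zero. So the linearization is
invertible. By the implicit function theorem the system has a holomorphic solution, whose Taylor series is its only
formal solution without a term of degree $0$.

The formal solution found above solves this system with $\Lambda_\pm=L|_{\Gamma_\pm}$. This is clear for
\eqref{eq:B2} and for the equation on $\Gamma_-$. Applying $\flat$ to \eqref{eq:M} gives
$\varphi^\flat Z^{-1}\varphi^{-1}=(M^\flat)^{-1}$ on $\mathbb A+\tau_0$. The right-hand side has no residue in $a$, which is the
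equation on $\Gamma_+$. Hence the formal solution converges. The two sides of \eqref{eq:L2} then have the same Taylor
series, so they are equal.
\end{proof}

\subsection{The symplectic form}

For $Y\in\mathcal K$ put $\int Y=\Res_a\langle\Tr Y\rangle$. This vanishes on $\mathcal K_+$ and on commutators.

Let $\mathcal T$ be the space of triples $v=(\dot L,\dot Z,\dot M)\in\mathcal M\times\mathcal K_+\times\mathcal K_+$ such that the
residue of $\dot L$ has the form $\dot r\,{}^t\ee$ and
\begin{equation}\label{eq:tangent}
 \dot\varphi^\sharp Z+\varphi^\sharp\dot Z=\dot M\varphi+M\dot\varphi,\qquad\dot\varphi=-\dot L .
\end{equation}
A formal vector field $\sum(\dot x_i\partial_{x_i}+\dot p_i\partial_{p_i})$ defines an element of $\mathcal T$ by
differentiating \eqref{eq:M}. For $v\in\mathcal T$ put
\[
 \alpha_v=M^{-1}\dot M,\qquad\beta_v=\dot\varphi\varphi^{-1},\qquad
 \gamma_v=(\varphi^{-1}\dot\varphi)^\sharp,\qquad\delta_v=\dot ZZ^{-1}.
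\]
Then \eqref{eq:tangent} says
\begin{equation}\label{eq:conj}
 M(\alpha_v+\beta_v)M^{-1}=\varphi^\sharp(\gamma_v+\delta_v)(\varphi^\sharp)^{-1}.
\end{equation}
We define
\begin{equation}\label{eq:Omega}
 \Omega(v,v')=\int(\alpha_v\beta_{v'}-\gamma_v\delta_{v'}).
\end{equation}

\begin{lemma}\label{lem:Omega}
The form $\Omega$ is skew-symmetric. On vector fields it defines a closed, convergent $2$-form, and
$\Omega=\sum dp_i\wedge dx_i+O(\eps^2)$.
\end{lemma}

\begin{proof}
The integral of a product of two or more $\alpha$'s, or of two or more $\delta$'s, vanishes because the product lies in
$\mathcal K_+$. A product of two or more $\beta$'s contains only powers $a^k$ with $k\le-2$, so its integral vanishes too. By
\eqref{eq:sharp} the same holds for the $\gamma$'s. Now \eqref{eq:conj} gives
$\int(\alpha_v+\beta_v)(\alpha_{v'}+\beta_{v'})=\int(\gamma_v+\delta_v)(\gamma_{v'}+\delta_{v'})$, which reduces to
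$\Omega(v,v')+\Omega(v',v)=0$.

On vector fields regard $\alpha,\beta,\gamma,\delta$ as matrix $1$-forms, so that
$2\Omega=\int(\alpha\wedge\beta-\gamma\wedge\delta)$. Since $d\alpha=-\alpha^2$ and $d\beta=\beta^2$, we have the
Polyakov--Wiegmann identity \cite{PW}
\[
 \Tr(\alpha+\beta)^3=\Tr\alpha^3+\Tr\beta^3-3\,d\Tr(\alpha\wedge\beta).
\]
The same identity holds for $(\gamma,\delta)$. The two left-hand sides agree by \eqref{eq:conj}, and the integrals of
$\alpha^3,\beta^3,\gamma^3,\delta^3$ vanish. Hence $d\Omega=0$.

The form converges because it is the integral of a convergent expression in $L$ over the torus
$|a|=\rho$, $\re\theta=-\ell/2$. By \eqref{eq:Lfirst}, each of $\varphi,\varphi^\sharp,Z,M$ is, modulo $\eps^2$, a diagonal matrix
independent of $\eps$ plus $\eps$ times a matrix with zero diagonal. Products, inverses and derivatives keep this shape, so
$\Omega\equiv\Omega|_{\eps=0}$ modulo $\eps^2$. For $\eps=0$ we have $M=Z$, $\alpha=\delta=\diag(dx_i)$ and
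$\beta=\gamma=-dP\,(a-P)^{-1}$. This gives $\sum dp_i\wedge dx_i$.
\end{proof}

\subsection{Commutativity of the integrals}

\begin{lemma}\label{lem:three}
Let $F\in\C[a]$ and $K\in\mathcal K_+$. Let $G\in\mathcal M$ have no pole and satisfy ${}^t\ee\,G(0)=0$. Then
\begin{gather*}
 v_1=(0,\,F'(a)Z,\,F'(a)M),\qquad v_2=(0,\,K\varphi,\,\varphi^\sharp K),\\
 v_3=([G,L],\,G^\sharp Z-ZG,\,G^\sharp M-MG)
\end{gather*}
belong to $\mathcal T$. For every vector field $v$ we have $\Omega(v_1,v)=-v(H_F)$ and
$\Omega(v_2,v)=\Omega(v_3,v)=0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:tangent} is immediate in each case, and the residue of $[G,L]$ is $G(0)r\,{}^t\ee$. Dots below refer to $v$.

For $v_1$ we have $\alpha=F'(a)$ and $\gamma=0$. So
$\Omega(v_1,v)=\int F'(a)\dot\varphi\varphi^{-1}=-\langle\Tr F'(L)\dot L\rangle=-v(H_F)$.

For $v_2$ we have $\alpha=\varphi Z^{-1}K$ and $\gamma=0$. So $\Omega(v_2,v)=\int Z^{-1}K\dot\varphi=0$.

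For $v_3$ we have $\alpha=M^{-1}G^\sharp M-G$ and $\gamma=(\varphi^\sharp)^{-1}G^\sharp\varphi^\sharp-G^\sharp$. By \eqref{eq:conj},
\[
 M\beta_vM^{-1}-\varphi^\sharp\delta_v(\varphi^\sharp)^{-1}=\beta_v^\sharp-\dot MM^{-1}.
\]
Dropping the terms in $\mathcal K_+$ and using \eqref{eq:sharp}, we get
\[
 \Omega(v_3,v)=\int\bigl((G\beta_v)^\sharp-G\beta_v\bigr)
 =\langle\Tr G\dot L\rangle-\langle\Tr G\dot L\rangle_+=-{}^t\ee\,G(0)\,\dot r=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lax} {\rm ii)}]
Given $F$, we look for $G$ and $K$ as in Lemma~\ref{lem:three}, and for a diagonal matrix $\dot x$ independent of $\theta$ and $a$,
such that
\[
 F'(a)Z+K\varphi+G^\sharp Z-ZG=Z\dot x .
\]
By \eqref{eq:div} a suitable $K$ exists if
\[
 G(\theta+\tau_0)Z-ZG(\theta)=Z\dot x-ZF'(L)-\sum_{k\ge1}G_k^\sharp ZL^k,
\]
where $G^\sharp=\sum G_k^\sharp a^k$. We solve this degree by degree. Lemma~\ref{lem:lin}~i), with residue $0$, gives the
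off-diagonal entries of $G$. Choose $\dot x$ so that the diagonal of the right-hand side has mean zero. Then
Lemma~\ref{lem:lin}~ii) gives diagonal entries without poles. Their means are free, and we choose them so that
${}^t\ee\,G(0)=0$.

Let $\zeta$ be the vector field with these components $\dot x_i$ and with $\dot p_i=\langle[G,L]_{ii}\rangle$. We claim that
$\zeta=v_1+v_2+v_3$ in $\mathcal T$. The difference has the form $(\dot L,0,\dot M)$ with $\langle\dot L_{ii}\rangle=0$. By
\eqref{eq:tangent} it satisfies $\Res_a(\dot L^\sharp Z\varphi^{-1})=\Res_a(M\dot L\varphi^{-1})$. So the term $Y$ of lowest degree
in $\dot L$ satisfies $Y(\theta+\tau_0)Z=ZY(\theta)$. By Lemma~\ref{lem:lin}~ii) the diagonal of $Y$ vanishes. Since the residue of
$Y$ has equal columns, this residue vanishes, and Lemma~\ref{lem:lin}~i) gives $Y=0$. Thus $\dot L=0$, and then $\dot M=0$.

By Lemma~\ref{lem:three} we now have
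\[
 \Omega(\zeta,\cdot\,)=-dH_F,\qquad\zeta(L)=[G,L].
\]
Hence $\zeta$ is the Taylor series of the Hamiltonian vector field of $H_F$, and it kills every $\Tr L(\theta)^k$. Since $L$ and
$\Omega$ converge, the same is true of the Hamiltonian vector field itself.
\end{proof}

\section{A classification}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $n\ge3$ and let $w$ be a pair interaction. The following conditions are equivalent.

{\rm a)} $w$ is integrable at some resonant point.

{\rm b)} $w$ is integrable, with $m=2$ and with convergent series, at every resonant point whose energy lies outside a
discrete subset of $B$.

{\rm c)} $w$ satisfies \eqref{eq:first}, and its residue has the form \eqref{eq:wp} with a constant $C$ and with meromorphic
functions $g_2$, $g_3$, $c$ on $B$.
\end{theorem}

A generic point with equal energies is resonant, so b) implies a). We prove the other two implications in turn.

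\subsection{Functional equations}

Let $y_1+y_2+y_3=0$, with indices modulo $3$. For functions $f$ and $g$ of one variable write $f_k=f(y_k)$ and put
\[
 \Delta(f,g)=\sum_{k=1}^3f_k\,(g_{k-1}-g_{k+1})=-\Delta(g,f).
\]

\begin{proposition}\label{prop:FE}
Suppose that {\rm a)} holds. Let primes denote derivatives of $u(t;E)$ in $t$, and put $v=\partial u/\partial E$. Then
\begin{gather}
 \Delta(u',u)=0,\label{eq:FE1}\\
 2\Delta(u'',v)+3\Delta(v',u')+\Delta(u,v'')=0.\label{eq:FE2}
\end{gather}
\end{proposition}

The first equation is the familiar one of the three-body problem (cf.\ \cite{Cal,OS} and \cite[Section~9]{Osh}). The second
controls the dependence on the energy.

\begin{proof}
By Lemma~\ref{lem:pair} and Lemma~\ref{lem:eta}~iv) we may assume that the leading form is $\sum_{i<j}\vartheta(z_i,z_j)$. Pass to a
nearby point where $E_1=E_2=E_3$ and no other energies coincide. There we put
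\[
 E=\tfrac13(E_1+E_2+E_3),\qquad e_k=E_k-E,\qquad y_k=t_{k+1}-t_{k-1}\qquad(k=1,2,3).
\]
By Lemma~\ref{lem:eta}~iii) we may assume that the leading form is
\[
 \sum_{k=1}^3a_k\,\frac{dy_k}{e_{k+1}-e_{k-1}},\qquad a_k=u\bigl(y_k;E-\tfrac12e_k\bigr).
\]
Apply Lemma~\ref{lem:eta}~ii) to $J_2=\frac12\sum e_k^2$ and $J_3=\frac13\sum e_k^3$. We obtain two commuting series
\[
 J_2+\eps^m\sum_ka_k+\cdots,\qquad J_3-\eps^m\sum_ke_ka_k+\cdots.
\]
Let $S_2$ and $S_3$ be their coefficients of $\eps^{2m}$. The coefficient of $\eps^{2m}$ in their bracket gives
\begin{equation}\label{eq:second}
 \sum_{k,l}\{a_k,e_la_l\}=\{J_2,S_3\}-\{J_3,S_2\}=\sum_ke_k\frac{\partial S}{\partial t_k}+O(e^2),\qquad S=S_3\big|_{e=0}.
\end{equation}

We expand the left-hand side in $e$. The function $E$ commutes with all $e_k$ and $y_l$. The number
$\sigma_{kl}=\{e_k,y_l\}$ equals $1$, $0$, $-1$ for $l=k-1$, $k$, $k+1$. Hence
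\begin{align*}
 \{a_k,e_la_l\}&=\sigma_{kl}\Bigl(\frac{\partial a_k}{\partial e_k}\frac{\partial(e_la_l)}{\partial y_l}
 +\frac{\partial a_k}{\partial y_k}\frac{\partial(e_la_l)}{\partial e_l}\Bigr)\\
 &=\sigma_{kl}\bigl(u_k'u_l-\tfrac12e_lv_ku_l'-\tfrac12e_kv_k'u_l-e_lu_k'v_l\bigr)+O(e^2).
\end{align*}
So the left-hand side of \eqref{eq:second} is $\Delta(u',u)+\sum e_kR_k+O(e^2)$, where
\[
 R_k=\tfrac12u_k'(v_{k-1}-v_{k+1})-\tfrac12v_k'(u_{k-1}-u_{k+1})+v_k(u'_{k-1}-u'_{k+1}).
\]
The term of order $0$ gives \eqref{eq:FE1}. Since the only relation among the $e_k$ is $\sum e_k=0$, the terms of order $1$ show that
$R_k-\partial S/\partial t_k$ is independent of $k$. Therefore
\[
 0=\sum_k\Bigl(\frac{\partial}{\partial t_{k+1}}-\frac{\partial}{\partial t_{k-1}}\Bigr)R_k
 =\sum_k\Bigl(2\frac{\partial}{\partial y_k}-\frac{\partial}{\partial y_{k-1}}-\frac{\partial}{\partial y_{k+1}}\Bigr)R_k .
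\]
The last sum equals
\[
 \Delta(u'',v)-\Delta(v'',u)+2\Delta(v',u')-\tfrac12\Delta(u',v')+\tfrac12\Delta(v',u')-\Delta(v,u''),
\]
which is the left-hand side of \eqref{eq:FE2}. Both equations hold on an open set, hence everywhere.
\end{proof}

\begin{proof}[Proof that {\rm a)} implies {\rm c)}]
Equation \eqref{eq:first} is in Lemma~\ref{lem:pair}. If $u$ does not depend on $t$, then \eqref{eq:wp} holds with $C=0$. Suppose that
it does, and fix a generic $E$. Put $(y_1,y_2,y_3)=(s,\,y-s/2,\,-y-s/2)$ with $y$ generic, and let $s\to0$. We have
\[
 \Delta(f,g)=f(s)(g_3-g_2)-g(s)(f_3-f_2)+(f_3g_2-f_2g_3),
\]
\[
 g_3-g_2=\begin{cases}sg'(y)+\frac1{24}s^3g'''(y)+O(s^5)&\text{if $g$ is even},\\[2pt]
 -2g(y)-\frac14s^2g''(y)+O(s^4)&\text{if $g$ is odd}.\end{cases}
\]
If $u$ were regular at $0$, then \eqref{eq:FE1} at $s=0$ would give $(u(0)-u(y))u'(y)=0$, a contradiction. So
$u(s)=Cs^{-N}+\cdots$ with $N>0$ and $C\neq0$. The leading term of \eqref{eq:FE1} is $(2-N)Cu'(y)s^{-N}$, so $N=2$. Write
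$u(s)=Cs^{-2}+c+O(s^2)$. The term of order $s^0$ in \eqref{eq:FE1} gives
\begin{equation}\label{eq:ODE}
 Cu'''=12(u-c)u'.
\end{equation}
Integrating twice, we find $(u-c)/C=\wp(t;g_2,g_3)$. The functions $C,c,g_2,g_3$ are rational in the Laurent coefficients of $u$ at
$t=0$, so they are meromorphic in $E$.

Now $v(s)=\dot Cs^{-2}+O(1)$, where $\dot C=dC/dE$. The coefficients of $s^{-3}$ in the three terms of \eqref{eq:FE2} are
\[
 12Cv'(y),\qquad12\dot Cu'(y)-12Cv'(y),\qquad-6\dot Cu'(y).
\]
Their sum is $6\dot Cu'(y)$. Hence $C$ is constant.
\end{proof}

\begin{remark}\label{rem:quantum}
Condition c) is also necessary in the quantum case. If the coupling is independent of $\hbar$, one takes the classical limit. The other
natural scaling is the one of \cite{Osh}, where the coupling is of order $\hbar^2$. Suppose that series
$H_k=I_k+\hbar^2\sum w_k(z_i,z_j)+O(\hbar^3)$ commute for the Moyal product in the variables $(t_i,E_i)$.

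The operations of Lemma~\ref{lem:eta} are then replaced by conjugation and by the functional calculus for this product, and they
have the same effect on the leading terms. The only new terms in \eqref{eq:second} are the third-order Moyal brackets of $J_2$ with
$\sum e_ka_k$ and of $J_3$ with $\sum a_k$. The first vanishes because $J_2$ is quadratic. Since $J_3=e_1e_2e_3$, the second is a multiple
of $D_1D_2D_3\sum a_k$, where $D_k=\{e_k,\cdot\,\}$. It vanishes because $D_ka_k=0$. So the proof applies without change.
\end{remark}

\subsection{Existence}

\begin{proof}[Proof that {\rm c)} implies {\rm b)}]
Remove from $B$ the poles of $g_2,g_3,c$ and the isolated zeros of $g_2$ and of $g_2^3-27g_3^2$. Let $z^0$ be a resonant point whose
energy $E^0$ has not been removed. We first construct a convergent commuting family, with $m=2$, whose residues are
\begin{equation}\label{eq:model}
 u_{ij}=C\wp\bigl(t_i-t_j;g_2(E),g_3(E)\bigr)+c_0(E)
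\end{equation}
for some holomorphic function $c_0$. If $C=0$, we take $H_k=I_k$.

Suppose $C\ne0$. Near $E^0$ the group of periods of $\wp(t;g_2(E),g_3(E))$ has constant rank and a basis holomorphic in $E$. If the rank is
$0$, put $\nu=1$. Otherwise put $\nu=2\pi\ii/\omega(E)$, where $\omega(E)$ belongs to such a basis. Define canonical coordinates by
\[
 p=\int_{E^0}^E\frac{dE}{\nu},\qquad x=\nu t .
\]
Then $\wp(t;g_2(E),g_3(E))=\nu^2\wp_*(x;p)$. According to the rank, $\wp_*$ is
\[
 x^{-2},\qquad\tfrac14\sinh^{-2}\tfrac x2+\tfrac1{12},
\]
or the Weierstrass function with the periods $2\pi\ii$ and $\tau(p)$, where $\tau$ is holomorphic and $\re\tau>0$. No difference
$x_i^0-x_j^0$ with $i\ne j$ is a pole of $\wp_*$, because $u$ is holomorphic at the corresponding point.

Take the system (Rat), (Trig) or (Ellip-$\tau$), respectively. In each case the commuting functions have the expansion \eqref{eq:HF}, and
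\[
 U(x;p,p)=-\wp_*(x;p)+(\text{a holomorphic function of }p).
\]
In the third case this follows from \eqref{eq:PhiPhi}. In that case we also apply Moser's proof of the Darboux theorem, with the parameter
$\eps$. It gives a holomorphic change of coordinates, equal to the identity modulo $\eps^2$, which takes $\Omega$ to
$\sum dp_i\wedge dx_i$. This change adds a term $\eps^2\sum F'(p_i)b_i$, with holomorphic $b_i$, to \eqref{eq:HF} modulo $\eps^3$. So it does
not affect the residues. Replace $\eps$ by $\sqrt{-C}\,\eps$. By \eqref{eq:pairform} and Lemma~\ref{lem:eta}~ii) we obtain a family with the
residues \eqref{eq:model}.

Next take $U=(c-c_0)\bigl(\frac12(E_i+E_j)\bigr)$ in \eqref{eq:pairform}. The corresponding leading terms are symmetric holomorphic functions of the
energies, so we may add them by Lemma~\ref{lem:eta}~iv). The residues are now equal to $u$. By Lemma~\ref{lem:eta}~iii) we can make the leading
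form equal to $\sum_{i<j}\vartheta(z_i,z_j)$. Finally we add the functions $G_k$ of \eqref{eq:Gk} by Lemma~\ref{lem:eta}~iv). The result is
\eqref{eq:def}.
\end{proof}

\begin{example}\label{ex:known}
In the following systems the logarithm of the generating function of the integrals is, to first order in the coupling, a sum over pairs. So
Theorem~\ref{thm:main} applies. If the two-particle integrals are $E_1+E_2+\eps f_1+\cdots$ and $E_1E_2+\eps f_2+\cdots$, the residue is
$u=Ef_1-f_2$.

i) For the elliptic Calogero--Moser system, $h=\xi$, $f_1=0$ and $f_2=\wp(x_1-x_2)$. Hence $u=-\wp(t_1-t_2)$.

ii) For the Ruijsenaars--Schneider system, $h=e^\xi$, $f_1=-\frac12(E_1+E_2)\wp(x_1-x_2)$ and $f_2=0$. Since $t=x/E$, we get
\[
 u=-E^2\wp(x_1-x_2;g_2,g_3)=-\wp(t_1-t_2;E^4g_2,E^6g_3).
\]

iii) For the Inozemtsev model, $h=\xi^2-2v(x)$. In the notation of \cite[Section~4]{Osh}, with $A=1$, we get
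\[
 u=-2(E+\xi_1\xi_2)\wp(x_1-x_2)-2(E-\xi_1\xi_2)\wp(x_1+x_2)-T(x_1,x_2).
\]
Near the diagonal this behaves like $-4\xi^2(x_1-x_2)^{-2}$, that is, like $-(t_1-t_2)^{-2}$. By the theorem it is a Weierstrass function of
$t_1-t_2$, up to its sign and a function of $E$.
\end{example}

\begin{remark}
The operations of Lemma~\ref{lem:eta}~iii) and iv) change a residue only by a function of the energies. So for $C\ne0$ the family of curves
$(g_2(E),g_3(E))$ is an invariant of the system. In Example~\ref{ex:known}~i) and ii) its $j$-invariant is constant. Hence (Ellip-$\tau$) with
non-constant $\tau$ is equivalent to neither of these systems.
\end{remark}

\section{Algebraic Hamiltonians}\label{sec:alg}

Let $S$ be an irreducible complex algebraic surface with a non-zero rational $2$-form, and let $h$ be a non-constant rational function on $S$.
Put $K=\C(E)$. We assume that the generic level curve $\Gamma=\{h=E\}$ is geometrically irreducible over $K$. It carries the rational $1$-form
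$dt$, dual to the Hamiltonian vector field of $h$.

A pair interaction in a chart $\mathcal Z\subset S$ is called \emph{rational} if the $w_k$ are rational functions on $S\times S$. It is called
\emph{non-trivial} if its residue depends on $t_1-t_2$. In the integrable case this means $C\ne0$.

\begin{theorem}\label{thm:alg}
Let $n\ge3$. The Hamiltonian $h$ admits a non-trivial rational integrable pair interaction if and only if, over the algebraic closure $\bar K$,
there is a non-constant rational map $\pi$ from $\Gamma$ to a one-dimensional connected algebraic group such that $dt$ is the pull-back of an
invariant form.
\end{theorem}

\begin{proof}
Such a group, with its invariant form, is the smooth locus of a cubic $\dot Y^2=4Y^3-g_2Y-g_3$ with the form $dY/\dot Y$.

Suppose that the interaction exists. Its residue $u$ is a rational function on $\Gamma\times\Gamma$, and so are its derivatives in $t_1$. By
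\eqref{eq:ODE} and the equations for $\wp''$ and $\wp'^2$, the functions $c$, $g_2$ and $g_3$ are rational expressions in these. They depend only
on $E$, so they belong to $K$. Fix a general point $z_2\in\Gamma(\bar K)$, and put $Y=(u(\cdot,z_2)-c)/C$ and $\dot Y=dY/dt$. Then
$\pi=(Y,\dot Y)$ is the required map.

Conversely, choose $\pi\colon\Gamma\to G$ of minimal degree, and let $K'$ be a finite Galois extension of $K$ over which it is defined. Write
$\pi=(Y,\dot Y)=(\wp(s),\wp'(s))$ with $ds=dt$. We claim that the function $\wp(s_1-s_2)$ on $\Gamma\times\Gamma$ is defined over $K$.

Let $\pi^\sigma\colon\Gamma\to G^\sigma$ be a Galois conjugate of $\pi$. The two invariant forms agree on the image of $(\pi,\pi^\sigma)$ in
$G\times G^\sigma$. So the closure of this image is a coset of a one-dimensional connected subgroup. Both maps factor through it, and by
minimality both projections are isomorphisms. Thus $\pi$ and $\pi^\sigma$ differ by a translation and by an isomorphism which preserves the
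invariant forms. This proves the claim, and it shows that $g_2,g_3\in K$.

By the addition theorem for the Weierstrass zeta function,
\[
 \wp(s_1-s_2)\,d(t_1-t_2)=Y_1\,dt_1-Y_2\,dt_2-dQ,\qquad Q=\frac12\,\frac{\dot Y_1+\dot Y_2}{Y_1-Y_2}.
\]
Average this identity over the Galois group. The left-hand side is unchanged. The function $Y$ is replaced by a rational function $\bar Y$ on $S$,
and $Q$ by an antisymmetric function on $\Gamma\times\Gamma$ defined over $K$. Extend the latter to an antisymmetric rational function $\bar Q$ on
$S\times S$ which is regular at the generic point of $\Gamma\times\Gamma$. Put
\[
 \vartheta=\frac{\bar Y(z_1)\,dt_1-\bar Y(z_2)\,dt_2-d\bar Q}{E_1-E_2},\qquad w_k=\vartheta(X_k).
\]
The form $\vartheta$ is closed and symmetric. In a generic chart its residue is $\wp(t_1-t_2;g_2(E),g_3(E))$. So the $w_k$ form a rational pair
interaction which satisfies condition c) of Theorem~\ref{thm:main} with $C=1$.
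\end{proof}

\begin{remark}
The residue has its poles where $\pi(z_1)=\pi(z_2)$. If it has poles only on the diagonal, then $\pi$ is birational, and the level curves have genus
at most one. For the Inozemtsev model with generic parameters, $\pi$ is the quotient by $(x,\xi)\mapsto(-x,-\xi)$. This accounts for the terms in
$x_i+x_j$ in the potentials of type $B_n$.
\end{remark}

\begin{corollary}\label{cor:poly}
Let $h=\xi^2+V(x)$, where $V$ is a polynomial of degree $N\ge1$, and let $n\ge3$. Then $h$ admits a non-trivial rational integrable pair
interaction if and only if $N\le4$, or $N=6$ and $V$ is even after a translation of $x$.
\end{corollary}

\begin{proof}
The curve $\Gamma$ is $\xi^2=E-V(x)$, and $dt=dx/2\xi$. For $N=1$ the form $dt$ has a single double pole on a rational curve. For $N=2$ it has two
simple poles on a rational curve. For $N=3,4$ it is a holomorphic form on a curve of genus one. For an even sextic it is the pull-back of a
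holomorphic form on a curve of genus one under $(x,\xi)\mapsto(x^2,x\xi)$. In all these cases Theorem~\ref{thm:alg} gives an interaction.

Conversely, suppose that an interaction exists and that $N\ge3$. Then $dt$ is holomorphic on the compact curve, so the group in
Theorem~\ref{thm:alg} is an elliptic curve. Hence the periods of $dt$, regarded as analytic functions of $E$, form a $\ZZ$-module of rank at most
two. After an affine change of $x$ we have $V=x^N+\sum_{j=2}^Nc_jx^{N-j}$. Put $E=s^{-N}$, $x=y/s$ and $\omega=e^{2\pi\ii/N}$. Up to a common factor,
the following functions are periods:
\[
 \Pi_k(s)=\oint\Bigl(1-y^N-\sum_{j=2}^Nc_js^jy^{N-j}\Bigr)^{-1/2}dy .
\]
Here the contour encircles the broken line from $\omega^k$ through $0$ to $\omega^{k+1}$. These functions are holomorphic at $s=0$, and
$\Pi_k(0)=\omega^k\Pi_0(0)\ne0$. Therefore $\ZZ[\omega]$ has rank at most two, so $N=3$, $4$ or $6$.

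Let $N=6$. Evaluation at $s=0$ maps the module generated by the $\Pi_k$ onto a module of rank two, so it is injective. Hence $\Pi_0+\Pi_3=0$. The
substitution $y\mapsto-y$ gives $\Pi_3(s)=-\Pi_0(-s)$, so $\Pi_0$ is even. Suppose that $j\in\{3,5\}$ is the smallest odd index with $c_j\ne0$. The
coefficient of $s^j$ in $\Pi_0$ is
\[
 \frac{c_j}2\oint y^{6-j}(1-y^6)^{-3/2}dy=\pm\frac{c_j}6\,(\omega^{7-j}-1)\,\mathrm B\Bigl(\frac{7-j}6,-\frac12\Bigr),
\]
where $\mathrm B$ is the beta function. This is not zero for $j=3$ or $j=5$. Hence $c_3=c_5=0$.
\end{proof}

These are precisely the polynomial external fields of the systems (Rat-$A_{n-1}$-bry) and (Rat-$B_n$) in \cite{Osh}.

\end{document}
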